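\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{II}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Hessian estimates by the maximum principle]
{Hessian estimates for Dirichlet eigenfunctions by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only commutation formulas and the maximum principle, we prove that
$\|\Hess\phi\|_\infty\le c(D)\lambda\|\phi\|_\infty$ for every Dirichlet
eigenfunction $\phi$ with eigenvalue $\lambda$ on a compact manifold $D$ with
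boundary, where $c(D)$ is explicit. This gives a short proof of a theorem of
Cheng, Thalmaier and Wang, under fewer hypotheses and with a smaller constant
in which the dimension does not appear.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Riemannian manifold $D$ of dimension $n$ whose boundary
$\partial D$ is smooth. Let $\Eig(\Delta)$ be the set of pairs
$(\phi,\lambda)$ with $\phi\not\equiv0$, $\Delta\phi=-\lambda\phi$,
$\lambda>0$ and $\phi|_{\partial D}=0$. Such a function $\phi$ is smooth up to
the boundary. Shi and Xu \cite{SX} showed that $\|\nabla\phi\|_\infty$ is
comparable to $\sqrt\lambda\,\|\phi\|_\infty$, and Arnaudon, Thalmaier and Wang
\cite{ATW} made the constants explicit. The second order analogue is
\begin{equation}\label{aim}
 \frac\lambda n\,\|\phi\|_\infty\le\|\Hess\phi\|_\infty
 \le c(D)\lambda\,\|\phi\|_\infty,\qquad(\phi,\lambda)\in\Eig(\Delta),
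\end{equation}
where the Hessian is measured in the operator norm. The left inequality
follows by taking the trace.

For Euclidean domains the right inequality is due to Frank and Seiringer
\cite[Lemma C.1]{FS}; see also Steinerberger \cite{St}. Schauder estimates at
scale $\lambda^{-1/2}$ yield it on any $D$, but give no formula for $c(D)$. An
explicit bound in terms of the geometry of $D$ is the main theorem of Cheng,
Thalmaier and Wang \cite[Theorem 1.1]{CTW}. Their proof uses a second order
Bismut-type martingale, a derivative formula for the Neumann semigroup,
exponential moments of the boundary local time, Hessian comparison, and the
gradient estimates of \cite{ATW}.

We need none of these tools. Let $\rho$ be the distance to $\partial D$. We
apply the maximum principle once to each of the functions
\[
 |\nabla\phi|^2+b\phi^2+2c|\phi|,\qquad
 |\bd\rho\wedge\bd\phi|-f(\rho),\qquad
 |\Hess\phi|+\tfrac12|\nabla\phi|^2,
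\]
where $b,c$ are constants and $f$ is a quadratic polynomial. They control, in
turn, the gradient, the Hessian on $\partial D$, and the Hessian on $D$.

The methods behind these three steps are classical. The first function is a
$P$-function in the style of Payne and Stakgold \cite{PS}, Sperb \cite{Sp} and
Li and Yau \cite{LY}. The third is an instance of Bernstein's method. Bounding
mixed second derivatives on the boundary by a barrier for tangential first
derivatives is standard for nonlinear Dirichlet problems; see Caffarelli,
Nirenberg and Spruck \cite{CNS} and, on manifolds, Guan \cite{Gu}. As in
\cite{CTW}, the boundary estimate contains a fraction of
$\|\Hess\phi\|_\infty$, which is absorbed at the end. What keeps the argument
short and explicit is the use of the $2$-form $\bd\rho\wedge\bd\phi$. It
vanishes on $\partial D$, its normal derivative there is the mixed part of
$\Hess\phi$, and its Laplacian involves third derivatives of $\rho$ only
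through $\nabla\Delta\rho$.

Our notation follows \cite{CTW}. We put $\partial_rD=\{\rho\le r\}$ and
$N=\nabla\rho$, and $\II(X,Y)=-\langle\nabla_XN,Y\rangle$ for $X,Y$ tangent to
$\partial D$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and an
orthonormal basis $(e_i)$, let
$\bd^*R(v_1,v_2)=-\sum_i(\nabla_{e_i}R)(e_i,v_1)v_2$ and
\begin{align*}
 |R|&=\sup_{|v_1|=|v_2|=1}
 \Big(\sum_{i,j}\langle R(e_i,v_1)v_2,e_j\rangle^2\Big)^{1/2},\\
 |\bd^*R+\nabla\Ric|&=\sup_{|v_1|=|v_2|=1}
 \big|\bd^*R(v_1,v_2)+(\nabla_{v_1}\Ric^\sharp)v_2\big|.
\end{align*}

\begin{theorem}\label{main}
Let $K_0,K_1,K_2,\theta,\beta\ge0$ and $r_0>0$ be constants such that
\begin{enumerate}
\item[(i)] $\Ric\ge-K_0$, $|R|\le K_1$ and $|\bd^*R+\nabla\Ric|\le K_2$ on $D$;
\item[(ii)] $|\II|\le\theta$ and $|\tr\II|\le\theta$ on $\partial D$;
\item[(iii)] $\rho$ is smooth on $\partial_{r_0}D$, and
 $|\nabla\Delta\rho|\le\beta$ there.
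\end{enumerate}
For $(\phi,\lambda)\in\Eig(\Delta)$ set
\[
 \mu=\max\Big\{\sqrt{\lambda+2K_0},\ K_1^{1/2},\ K_2^{1/3},\
 3\sqrt\beta,\ 6\theta,\ \frac1{r_0}\Big\},\qquad
 c_\lambda(D)=\frac{6\mu\big(2\theta+\sqrt{\lambda+K_0}\big)}\lambda.
\]
Then
\begin{equation}\label{main-est}
 \|\Hess\phi\|_\infty\le6\mu\,\|\nabla\phi\|_\infty
 \le c_\lambda(D)\,\lambda\,\|\phi\|_\infty.
\end{equation}
\end{theorem}

To compare this with \cite{CTW}, we recall the constant $C_\lambda(D)$ given
there. Numbering and constants refer to the arXiv version throughout. For
$\sigma,\alpha,\gamma\ge0$ put
\begin{gather*}
 A=\frac6{r_0}+2\alpha,\qquad E=\e^{(1+n\sigma r_0)/2},\qquad
 \Gamma=\alpha+\Big(\frac14\sqrt{\frac\pi2}+\sqrt{\frac2\pi}\Big)
 \sqrt{\lambda+K_0},\\
 m=\max\Big\{\sqrt{\lambda+2K_0+\sigma(n/r_0+2\sigma)},\ 2EA\Big\},\\
 B=4Em+\frac{\sqrt\e}A\Big(\frac{9\alpha}{r_0}+\frac6{r_0^2}
 +3\beta+\lambda+K_1\Big)+\frac{K_2}{4A^2}.
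\end{gather*}
Their formula, multiplied by $\lambda$, reads
\begin{equation}\label{CTW-const}
\begin{split}
 \lambda C_\lambda(D)={}&B\,\Gamma
 +2(n-1)\e\sigma\Big(\alpha+\sqrt{2\lambda/\pi}\Big)+2\alpha Em\\
 &+\frac1A\Big(\frac{3(\alpha^2+2\beta)}{r_0}+\frac{6\alpha}{r_0^2}
 +\gamma+\alpha\lambda\Big).
\end{split}
\end{equation}

\begin{corollary}\label{cor}
Assume {\rm(i)}, {\rm(iii)} and $|\II|\le\sigma$. Then, for any
$\alpha\ge2(n-1)\sigma$ and $\gamma\ge0$,
\[
 \|\Hess\phi\|_\infty\le C_\lambda(D)\,\lambda\,\|\phi\|_\infty,
 \qquad(\phi,\lambda)\in\Eig(\Delta).
\]
More precisely, Theorem \ref{main} applies with $\theta=(n-1)\sigma$, and
$c_\lambda(D)\le C_\lambda(D)$.
\end{corollary}

\begin{remark}
1) Corollary \ref{cor} contains \cite[Theorem 1.1]{CTW}. That theorem assumes
in addition that $|\mathrm{Sect}|\le k$ and $|\Delta^2\rho|\le\gamma$ near
$\partial D$, and it restricts $r_0$ in terms of $k$ and $\sigma$. It takes
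$\alpha=2(n-1)\max\{\sigma,k\}$, with $\sqrt k$ in place of $k$ in the proof;
both choices are allowed above. (The symbol $\Eig_N$ in its statement is a
misprint for the Dirichlet class. The Neumann estimate of \cite{CTW} is a
separate theorem, which we do not treat.)

2) The constant $c_\lambda(D)$ is non-increasing in $\lambda$ and tends to $6$.
Hence \eqref{aim} holds with $c(D)=c_{\lambda_1}(D)$, where $\lambda_1$ is the
lowest Dirichlet eigenvalue. By contrast, $C_\lambda(D)$ as given by
\eqref{CTW-const} grows like $\sqrt\lambda$. Together with Grieser's bound
$\|\phi\|_\infty\lesssim\lambda^{(n-1)/4}\|\phi\|_{L^2}$ from \cite{Gr},
estimate \eqref{aim} gives
$\|\Hess\phi\|_\infty\lesssim\lambda^{(n+3)/4}\|\phi\|_{L^2}$.
\end{remark}

In Section \ref{sec-pre} we collect the identities we need and estimate the
gradient. Section \ref{sec-bdry} treats the Hessian on the boundary. Theorem
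\ref{main} and Corollary \ref{cor} are proved in Section \ref{sec-proof}.

\section{Hessian estimates of Dirichlet eigenfunctions}

From now on (i)--(iii) are in force and $(\phi,\lambda)\in\Eig(\Delta)$.

\subsection{Preliminaries}\label{sec-pre}
Let $\Box=\tr\nabla^2$, and let $|\cdot|_\HS$ be the Hilbert--Schmidt norm.
For a smooth function $u$ we have the standard formulas
\begin{align}
 \Box\,\bd u&=\bd\Delta u+\Ric(\nabla u,\cdot\,),\label{W}\\
 \tfrac12\Delta|\nabla u|^2&=|\Hess u|_\HS^2
 +\langle\nabla\Delta u,\nabla u\rangle+\Ric(\nabla u,\nabla u),\label{Bo}\\
 (\Box\Hess u)(v,v)&=(\Hess\Delta u)(v,v)+2\Ric(v,\nabla_v\nabla u)
 -2\sum_i\Hess u\big(e_i,R(e_i,v)v\big)\notag\\
 &\quad+\bd u\big(\bd^*R(v,v)+(\nabla_v\Ric^\sharp)v\big).\label{Li}
\end{align}
To check \eqref{Li}, use the Ricci identity twice. With summation over $i$,
\begin{align*}
 \nabla^4u(e_i,e_i,v,v)&=\nabla^4u(e_i,v,e_i,v)
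 -\Hess u\big(e_i,R(e_i,v)v\big)+\bd u\big(\bd^*R(v,v)\big),\\
 \nabla^4u(e_i,v,e_i,v)&=(\nabla_v\Box\,\bd u)(v)
 -\Hess u\big(e_i,R(e_i,v)v\big)+\Ric(v,\nabla_v\nabla u),
\end{align*}
and it remains to insert \eqref{W}.

Vectors at an interior point $x$ will be extended by parallel transport along
the geodesics issuing from $x$. Such extensions $X,Y$ have constant inner
products, and their covariant derivatives and rough Laplacians vanish at $x$.
So for any $2$-tensor $T$,
\begin{equation}\label{ext}
 \Delta\big(T(X,Y)\big)=(\Box T)(X,Y)\quad\text{at }x.
\end{equation}

On $\partial D$ we have $\nabla\phi=(N\phi)N$ and $\Delta\phi=0$.
Differentiating the first relation along $\partial D$, and then using the
second, gives
\begin{equation}\label{bdry}
 \Hess\phi(\xi,\xi)=-(N\phi)\,\II(\xi,\xi)\quad(\xi\in T\partial D),\qquad
 \Hess\phi(N,N)=(N\phi)\tr\II.
\end{equation}

\begin{lemma}\label{grad}
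We have
$\|\nabla\phi\|_\infty\le\big(2\theta+\sqrt{\lambda+K_0}\big)\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
Let $G=\|\nabla\phi\|_\infty$, $b=\lambda+K_0$ and $c>\theta G$. Choose a
maximum point $x$ of $|\nabla\phi|^2+b\phi^2+2c|\phi|$. Changing the sign of
$\phi$ if necessary, assume that $\phi(x)\ge0$, and that $N\phi(x)\ge0$ if
$x\in\partial D$. Then $x$ also maximizes the smooth function
$P=|\nabla\phi|^2+b\phi^2+2c\phi$.

Suppose that $\nabla\phi(x)\ne0$. If $x\in\partial D$, then by \eqref{bdry}
\[
 \tfrac12NP=(N\phi)\big(c+(N\phi)\tr\II\big)\ge(N\phi)(c-\theta G)>0
\]
at $x$, which is impossible since $N$ points inward. If $x$ is an interior
point, then $\nabla P(x)=0$ says that $\nabla\phi$ is an eigenvector of
$\Hess\phi$ with eigenvalue $-(b\phi+c)$. So by \eqref{Bo}, at $x$,
\[
 \tfrac12\Delta P\ge(b\phi+c)^2-\lambda\phi(b\phi+c)
 =(b\phi+c)(K_0\phi+c)>0,
\]
which is also impossible.

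Hence $\nabla\phi(x)=0$, and
$G^2\le P(x)\le b\|\phi\|_\infty^2+2c\|\phi\|_\infty$. Letting
$c\downarrow\theta G$ and solving for $G$, we get
$G\le(\theta+\sqrt{\theta^2+b})\|\phi\|_\infty
\le(2\theta+\sqrt b)\|\phi\|_\infty$.
\end{proof}

\subsection{Hessian estimate on the boundary}\label{sec-bdry}
Multiplying the metric by $\mu^2$ divides $\lambda,K_0,K_1,\beta$ by $\mu^2$
and $K_2$ by $\mu^3$. It divides $\theta$, $1/r_0$ and
$\|\Hess\phi\|_\infty/\|\nabla\phi\|_\infty$ by $\mu$. We may also multiply
$\phi$ by a constant. For the first inequality in \eqref{main-est} we can
therefore assume
\begin{equation}\label{norm}
 \lambda+2K_0\le1,\quad K_1,K_2\le1,\quad\beta\le\tfrac19,\quad
 \theta\le\tfrac16,\quad r_0\ge1,\quad\|\nabla\phi\|_\infty=1,
\end{equation}
and we must show that $M:=\|\Hess\phi\|_\infty\le6$.

\begin{lemma}\label{boundary}
If \eqref{norm} holds and $M\ge6$, then $|\Hess\phi|\le\frac56M+\frac16$ on
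$\partial D$.
\end{lemma}

\begin{proof}
We work on $\partial_{1/2}D$. Since $|\nabla\rho|=1$, we have
$\Hess\rho(N,\cdot\,)=0$, and \eqref{Bo} gives
$|\Hess\rho|_\HS^2\le K_0+\beta\le\frac12+\frac19$. Integrating (iii) along
shortest geodesics from $\partial D$, where $\Delta\rho=-\tr\II$, gives
$|\Delta\rho|\le\theta+\beta/2$. Thus
\begin{equation}\label{rho}
 |\Hess\rho|\le\tfrac45,\qquad|\Delta\rho|\le\tfrac29.
\end{equation}

Let $\omega=\bd\rho\wedge\bd\phi$ and $w=\sqrt{|\nabla\phi|^2-(N\phi)^2}$, so
that $\omega(X,Y)\le w$ for all orthonormal $X,Y$. We claim that
\begin{equation}\label{barrier}
 w\le f(\rho)\ \text{ on }\partial_{1/2}D,\qquad\text{where }
 f(t)=Mt\big(\tfrac56-t\big).
\end{equation}
This holds on $\partial D$, where $w=0$. It holds where $\rho=\frac12$,
because $f(\frac12)=M/6\ge1$. So if \eqref{barrier} fails, then $w-f(\rho)$
has a positive maximum at a point $x$ with $0<\rho(x)<\frac12$, and $w(x)>0$.

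At $x$ write $\nabla\phi=(N\phi)N+w\xi$ with a unit vector $\xi\perp N$, so
that $\omega(N,\xi)=w$. Extend $N(x),\xi$ to $X,Y$ as in \eqref{ext}. Then
$\omega(X,Y)-f(\rho)$ has a local maximum at $x$. Since $|f'|\le\frac56M$ on
$[0,\frac12]$, we deduce from \eqref{ext} and \eqref{rho} that, at $x$,
\begin{equation}\label{upper}
 (\Box\omega)(N,\xi)\le f''(\rho)+f'(\rho)\Delta\rho\le-2M+\tfrac5{27}M.
\end{equation}
On the other hand,
\[
 \Box\omega=\Box\,\bd\rho\wedge\bd\phi+\bd\rho\wedge\Box\,\bd\phi
 +2\sum_i\nabla_{e_i}\bd\rho\wedge\nabla_{e_i}\bd\phi.
\]
Insert \eqref{W} and evaluate on $(N,\xi)$. The two terms
$\pm(N\phi)\Ric(N,\xi)$ cancel, and we obtain
\begin{align*}
 (\Box\omega)(N,\xi)&=\big(\Ric(N,N)+\Ric(\xi,\xi)-\lambda\big)w
 +(\bd\Delta\rho\wedge\bd\phi)(N,\xi)-2\Hess\phi(N,\nabla_\xi N)\\
 &\ge-1-\tfrac19-\tfrac85M\ \ge\ -\tfrac5{27}M-\tfrac85M.
\end{align*}
This contradicts \eqref{upper}, as $\frac{10}{27}+\frac85<2$. Hence
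\eqref{barrier} holds.

Now let $\xi$ be a unit vector tangent to $\partial D$, and let $\xi_t$ be its
parallel transport along the inward normal geodesic. For small $t\ge0$,
\eqref{barrier} gives $|\bd\phi(\xi_t)|\le f(t)$. Differentiating at $t=0$
yields $|\Hess\phi(N,\xi)|\le f'(0)=\frac56M$. Combined with \eqref{bdry},
this shows that for $v=pN+q\xi$ with $p^2+q^2=1$,
\[
 |\Hess\phi(v,v)|\le\theta+2|pq|\cdot\tfrac56M\le\tfrac16+\tfrac56M.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second inequality in \eqref{main-est} is Lemma \ref{grad}. For the first,
assume \eqref{norm} and suppose that $M>6$. Let $x$ maximize
$|\Hess\phi|+\frac12|\nabla\phi|^2$ over $D$. Then
\[
 h:=|\Hess\phi|(x)\ge M-\tfrac12>\tfrac56M+\tfrac16,
\]
so $x$ is an interior point by Lemma \ref{boundary}. After changing the sign
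of $\phi$ if necessary, there is a unit vector $v\in T_xD$ with
$\nabla_v\nabla\phi=hv$. Extend it to $V$ as in \eqref{ext}. Then
$\Hess\phi(V,V)+\frac12|\nabla\phi|^2$ has a local maximum at $x$. With
$S=|\Hess\phi|_\HS(x)\ge h$, formulas \eqref{Li} and \eqref{Bo} give
\begin{equation}\label{final}
 0\ge-(\lambda+2K_0)h-2K_1S-K_2+S^2-(\lambda+K_0)\ge S^2-3S-2.
\end{equation}
This is impossible, since $S\ge h>5$.
\end{proof}

\begin{remark}
The identity displayed in \cite{CTW} for $\bd^*R$ in terms of $\nabla\Ric$
corresponds to the opposite sign convention for $R$. If hypothesis (i) is read
with that sign, then $K_2$ bounds $|(\nabla_{v_1}\Ric)(v_2,v_2)|$ for unit
vectors. The last term of \eqref{Li} equals
$2(\nabla_v\Ric)(v,\nabla u)-(\nabla_{\nabla u}\Ric)(v,v)$, so it is then at
most $3K_2|\nabla u|$ in absolute value. Inequality \eqref{final} becomes
$0\ge S^2-3S-4$, which is still impossible. Our results thus hold under either
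reading.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (ii) holds with $\theta=(n-1)\sigma$. All terms in \eqref{CTW-const}
are non-negative. Moreover $\Gamma\ge2\theta+\sqrt{\lambda+K_0}$, because
$\alpha\ge2\theta$ and $\frac14\sqrt{\pi/2}+\sqrt{2/\pi}>1$. So it is enough
to show that $B\ge6\mu$. From $E\ge\sqrt\e>\frac32$ and $8\e>21$ we get
\[
 B\ge6\sqrt{\lambda+2K_0}\qquad\text{and}\qquad
 B\ge21A+\frac{4\beta+K_1}A+\frac{K_2}{4A^2}.
\]
As $A\ge6/r_0+4\theta$, the second bound gives $B\ge6/r_0$ and $B\ge36\theta$.
By the inequality of arithmetic and geometric means, it also gives
\[
 B\ge2\sqrt{84\beta}\ge18\sqrt\beta,\qquad
 B\ge2\sqrt{21K_1}\ge6K_1^{1/2},\qquad
 B\ge3\big(\tfrac{441}{16}K_2\big)^{1/3}\ge6K_2^{1/3}.
\]
Hence $B\ge6\mu$.
\end{proof}

\end{document}
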